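\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\p}{\mathfrak p}
\newcommand{\GG}{\mathsf G}
\newcommand{\bs}{\backslash}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm O}
\newcommand{\UU}{\mathrm U}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Lie}{\mathrm{Lie}\,}

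\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Motives of Siegel modular forms]{Motives of Siegel modular forms, the period conjecture, and Deligne's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Siegel cusp eigenform of degree $n$ and of general type determines a motive of rank $2^n$ in the cohomology of a Siegel modular variety. Assuming Grothendieck's period conjecture, we prove that its motivic Galois group and its Mumford--Tate group are both equal to $\GSpin_{2n+1}$, as predicted by Langlands. The degree, the level and the cohomological weight are arbitrary. Neither the Hodge nor the Tate conjecture is assumed.

The proof rests on a period relation that does not depend on the period conjecture. We obtain it by lifting a non-holomorphic Siegel cusp form to $\OO(2n,2)$ and interpreting the values of the lift at special points as cup products.

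As an application, under the same assumption, we construct the standard motive of rank $2n+1$ and prove Deligne's conjecture, in its motivic and Galois-equivariant form, for all its Dirichlet twists and all critical points other than $0$ and $1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $F$ be a holomorphic Siegel cusp eigenform of degree $n$ and weight $k=(k_1,\dots,k_n)$, where $k_1\ge\dots\ge k_n\ge n+1$. A principal use of nearly holomorphic modular forms is to show that the critical values of the standard $L$-function of $F$ are algebraic multiples of a power of $\pi$ times the Petersson norm $\langle F,F\rangle$. For scalar weights this is carried out in Shimura's book \cite{Sh}. Pitale, Saha and Schmidt proved a structure theorem for nearly holomorphic forms of degree $2$ in \cite{PSS}, and used it in \cite{PSS2} to treat vector-valued forms of any level. Reciprocity laws are now known in all degrees \cite{HPSS,HK}.

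These results are modelled on Deligne's conjecture \cite{De}, but the conjecture asserts more. It compares the $L$-values with the determinants $c^\pm(M)$ formed from the periods of a motive $M$ of rank $2n+1$. The Siegel modular variety provides a different motive $S$, of rank $2^n$. For $n=1$ and $n=2$ one finds $M$ in a Tate twist of $\mathrm{Sym}^2S$ and $\Lambda^2S$, respectively. For $n\ge3$ linear algebra no longer suffices. One needs to know that the motivic Galois group of $S$ is $\GSpin_{2n+1}$ in its spin representation, whereas Poincar\'e duality only places it in an orthogonal or symplectic similitude group of degree $2^n$.

That the group is $\GSpin_{2n+1}$ is part of Langlands' conjectural description of the motives of Shimura varieties \cite{La}. Its $\ell$-adic counterpart is known in many cases \cite{KS}, and the Tate conjecture would allow one to pass from that to the motivic statement. Yoshida \cite{Yo} studied the periods of $S$ and $M$ on the assumption that both motives exist. Ichino and Prasanna \cite{IP} constructed the Hodge classes predicted by the Jacquet--Langlands correspondence for $\GL_2$. No such construction is known for the classes needed here.

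In this paper we deduce Langlands' prediction, and then Deligne's conjecture, from a statement in transcendence theory.

\subsection{The structure theorem}\label{s:intro2}
We assume throughout that $F$ has level $\Gamma(N)$ for some $N$, that its Fourier coefficients lie in a totally real number field $E\subset\R$, and that its adelization (defined as in \cite[\S5.1]{PSS}) generates an irreducible representation $\Pi=\Pi_\infty\otimes\Pi_f$ of $\GSp_{2n}(\A)$ with trivial central character. Put
\[
a_i=k_i-i,\qquad w=a_1+\dots+a_n,\qquad |k|=k_1+\dots+k_n .
\]
We use Arthur's classification \cite{Ar} for $\Sp_{2n}$. Let $\Psi$ be the transfer of $\Pi$ to $\GL_{2n+1}$, so that $L(s,\Psi)$ is the standard $L$-function.

We say that $F$ is of \emph{general type} if $\Psi$ is cuspidal and if, for some finite place $\mathfrak l$ of $E$, the associated Galois representation
\[
\rho_{\mathfrak l}:\Gal(\Qb/\Q)\longrightarrow\SO_{2n+1}(\overline E_{\mathfrak l})
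\]
has Zariski dense image. We fix such an $\mathfrak l$. By \cite[Thm.~A]{KS}, $F$ is of general type if some $\Pi_p$ is a twist of the Steinberg representation, unless $(a_1,\dots,a_n)$ is proportional to $(n,\dots,1)$, or $n=3$ and $a_1=a_2+a_3$. These exceptions do not occur for scalar weights greater than $n+1$.

By a \emph{motive} we mean a Nori motive over $\Q$; see \cite{HMS}. Let $G(Y)$ be the motivic Galois group of a motive $Y$. Grothendieck's period conjecture is the following statement.
\begin{itemize}
\item[\textbf{(P)}] \emph{For every motive $Y$, the field generated by the periods of $Y$ has transcendence degree $\dim G(Y)$ over $\Q$.}
\end{itemize}
The motive $S$ has coefficients in $E$. We write $G_F\subset\GL_E(S_B)$ for the image of $G(S)\times_\Q E$ on its Betti realization.

\begin{theorem}[Structure theorem]\label{thmA}
Let $F$ be of general type, and assume {\rm(P)}.
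\begin{enumerate}
\item The group $G_F$ is an $E$-form of $\GSpin_{2n+1}$, acting on $S_B$ by the spin representation.
\item The image of the Mumford--Tate group of $S$ in $\GL_E(S_B)$ is $G_F$, and the image of $\Gal(\Qb/\Q)$ on $S_{\mathfrak l}$ is Zariski dense in $G_F\times_EE_{\mathfrak l}$.
\end{enumerate}
In particular, for every $r$, the Hodge classes in $S^{\otimes r}\otimes(S^\vee)^{\otimes r}$ are motivic, and they span the $\mathfrak l$-adic Galois invariants.
\end{theorem}

We stress that this theorem and the next one are conditional on (P). A period theorem formulated in terms of Mumford--Tate groups was announced in December 2026 \cite{OAI}; see \cite[\S4.2]{Xi} for an instance of it. We have not checked whether that theorem implies (P), or whether its methods give another route to Theorem~\ref{thmA}, and we do not use it.

\subsection{Application to Deligne's conjecture}
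Let $\chi$ be a Dirichlet character with Gauss sum $G(\chi)$. The critical points of $L(s,\Psi\otimes\chi)$ are the integers $m$ such that
\[
1\le m\le a_n,\ \ \chi(-1)=(-1)^{m+n},\qquad\text{or}\qquad 1-a_n\le m\le0,\ \ \chi(-1)=(-1)^{m+n+1}.
\]

\begin{theorem}\label{thmB}
Let $F$ be of general type, and assume {\rm(P)}. There is a motive $M$ over $\Q$ with coefficients in $E$, of rank $2n+1$, with the following properties.
\begin{enumerate}
\item Its $\mathfrak l$-adic realization is $\rho_{\mathfrak l}$, and its Hodge types are $(0,0)$ and $(\pm a_i,\mp a_i)$.
\item In $(E\otimes\C)^\times/E^\times$ we have
$c^+(M)=c^-(M)=\big(\pi^{|k|}\langle{}^\sigma\!F,{}^\sigma\!F\rangle\big)_{\sigma:E\to\C}$.
\item For every Dirichlet character $\chi$ and every critical point $m\ne0,1$,
\[
L(m,M\otimes\chi)\in E(\chi)\cdot c^+\big((M\otimes\chi)(m)\big)\quad\text{inside }E(\chi)\otimes\C .
\]
\end{enumerate}
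\end{theorem}

The points $0$ and $1$ are omitted only because the reciprocity law that we quote does not cover them in all cases; see Remark~\ref{r:01}.

\subsection{A period relation}
Hypothesis (P) does not mention Galois-invariant classes. To bound $G_F$ from above by means of it, one has to produce an algebraic relation among periods. We show that a single, rather crude, relation is enough.

Call a motive \emph{small} if each graded piece of its weight filtration has at most three non-zero Hodge numbers. Let $\FF\subset\C$ be the field generated over $\Qb$ by the periods of all small motives. It contains $\pi$. Let $\PP\subset\C$ be the \emph{ring} generated over $\FF$ by the periods of all motives. Both are stable under complex conjugation.

The representation $\Pi_f$ also occurs together with the non-holomorphic discrete series of Harish-Chandra parameter $(a_2,\dots,a_n,-a_1)$, which contributes to coherent cohomology in degree $n$. Let $Q_1$ be the Petersson norm of such a form whose cohomology class is algebraic, and let $Q_0=\langle F,F\rangle$.

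\begin{theorem}\label{thmC}
Let $n\ge3$ and let $F$ be of general type. Then $Q_0/Q_1\in\PP$.
\end{theorem}

This theorem does not use (P). To prove it, we lift the non-holomorphic form to a holomorphic form on $\OO(2n,2)$. At a special point, the theta kernel is the product of a holomorphic theta series and an antiholomorphic binary one. The latter is a cohomology class of degree $n$ that belongs to a small motive. So the value of the lift is a cup product, and the Rallis inner product formula gives the theorem.

Now $Q_1$ is a quotient of two minors formed from the periods of $S$. Under (P), Theorem~\ref{thmC} says that a certain rational function on the motivic Galois group has no poles. This forces a certain weight to be dominant, which happens only when the group is $\GSpin_{2n+1}$.

The use of theta lifts and cup products to obtain period relations is due to Harris and Kudla \cite{HaKu} and Harris \cite{Ha2}; see \cite{GHL} for the related program on unitary groups. The positivity argument in Section~\ref{s:arch} is a variant of one of Li \cite{Li}. The use of the congruence relation in Section~\ref{s:motive} follows an idea of Nekov\'a\v r \cite{Ne}.

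\subsection*{Notation}
\begin{enumerate}
\item We put $d=n(n+1)/2$ and $\lambda=(k_1-n-1,\dots,k_n-n-1)$. For $I\subset\{1,\dots,n\}$ let $a(I)=\sum_{i\in I}a_i$ and $\ell(I)=\sum_{i\in I}(n+1-i)$.
\item We let $K_\infty=\UU(n)\subset\Sp_{2n}(\R)$, and $\tau_\kappa$ is its representation of highest weight $\kappa$, with a rational highest weight vector $v_\kappa$. The weights of $\p_-$ are the $-e_i-e_j$; holomorphic forms are annihilated by $\p_-$.
\item Petersson products are taken with respect to measures of total volume $1$. Haar measures on real groups are given by algebraic differential forms.
\item We write $x\sim y$ if $x/y\in\Qb^\times\pi^\Z$.
\end{enumerate}

\section{The motive attached to $F$}\label{s:motive}

\subsection{Set-up and basic facts}
Let $Y$ be a motive. The group $G(Y)\subset\GL(Y_B)$ contains the Mumford--Tate group and the involution $F_\infty$ induced by complex conjugation. Its $\ell$-adic points contain the image of Galois. The Hodge--Tate weights of $Y$ agree with its Hodge numbers \cite{DN}. The comparison isomorphism $\Omega:Y_\dR\otimes\C\to Y_B\otimes\C$ is a point of a torsor, defined over $\Q$, under the de Rham form $G_\dR(Y)$ of $G(Y)$.

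\begin{lemma}\label{l:P}
Assume {\rm(P)}. A polynomial relation over $\Qb$ satisfied by $\Omega$ is satisfied by $\Omega g$ for all $g\in G_\dR(Y)^0(\C)$.
\end{lemma}
\begin{proof}
The $\Qb$-Zariski closure of $\Omega$ is irreducible of dimension $\dim G(Y)$. It is therefore the connected component of the torsor that contains $\Omega$.
\end{proof}

Let $X_K$ be the Siegel Shimura variety over $\Q$ of neat level $K$. Let $H^i(\lambda)$ be the direct limit over $K$ of its cohomology with coefficients in the local system of highest weight $\lambda$, regarded as a summand of a tensor power of $H^1$ of the universal abelian scheme. At each level this is a motive, cut out by algebraic correspondences from the cohomology of a power of that scheme. Its weights are at least $i+|\lambda|$.

Let $\mathcal H^q(\kappa)$ be the limit of the coherent cohomology of the toroidal compactifications, with coefficients in the canonical extension of the bundle of modular forms of weight $\kappa$. It is a vector space over $\Q$. We use two standard facts.

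\smallskip
\noindent\textbf{(C1)} \cite[Thm.~VI.5.5]{FC}. There are Hecke-equivariant isomorphisms
\[
\Gr^p_{\Fil}H^i_\dR(\lambda)=\bigoplus_{a(I)=p}\mathcal H^{i-\ell(I)}(\kappa_I).
\]
The weights $\kappa_I$ that we need are
\begin{align*}
\kappa_{\{1,\dots,n\}}&=k,& \kappa_{\{2,\dots,n\}}&=(k_2-1,\dots,k_n-1,n+1-k_1),\\
\kappa_\emptyset&=(-\lambda_n,\dots,-\lambda_1),& \kappa_{\{1\}}&=(k_1,1-\lambda_n,\dots,1-\lambda_2).
\end{align*}

\noindent\textbf{(C2)} \cite{Ha1,HZ}. A \emph{$q$-cochain of weight $\kappa$} is a $K_\infty$-map from $\tau_\kappa\otimes\Lambda^q\p_-$ to the space of automorphic forms. A $\bar\partial$-closed cochain has a class in $\mathcal H^q(\kappa)\otimes\C$, and products of cochains represent cup products. The inner product of a closed cochain with a harmonic cuspidal one depends only on its class. Closed automorphic differential forms define classes in $H^i_\dR(\lambda)\otimes\C$, compatibly with the Hodge filtration and with (C1). The identifications of bundles implicit here introduce only factors $\sim1$.
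\smallskip

Since $\Pi$ has trivial central character, $|\lambda|$ is even. We twist the action of $\GSp_{2n}(\A_f)$ on $H^*(\lambda)$ by an integral power of the absolute value of the similitude, so that $\Pi_f$ itself occurs. The form $F$ generates a model of $\Pi_f$ over $E$. As $E$ is real and $\Pi_f$ is unitary, this model carries an invariant symmetric bilinear form.

There are $2^n$ discrete series representations of $\Sp_{2n}(\R)$ with the infinitesimal character of $\Pi_\infty$. Each contributes one dimension to $H^d(\lambda)$, and it does so through exactly one of the summands in (C1); see \cite[Thm.~3.2.1]{BHR}. Those of $\GSp_{2n}(\R)$ are the sums of pairs of mutually dual ones.

\subsection{Multiplicities and the Galois action}
From now on $F$ is of general type. Put $S=\mathrm{Hom}_{\GSp_{2n}(\A_f)}(\Pi_f,H^d(\lambda)\otimes E)$.

\begin{proposition}\label{p:mult}\
\begin{enumerate}
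\item For any $\Pi'_\infty$, restriction to $\Sp_{2n}(\A)$ is an isometry on the space of cusp forms of type $\Pi'_\infty\otimes\Pi_f$ with trivial central character.
\item For each discrete series $\Pi'_\infty$ in the packet of $\Pi_\infty$, the representation $\Pi'_\infty\otimes\Pi_f$ is cuspidal of multiplicity one. These account for all occurrences of $\Pi_f$ as a subquotient of $H^*(\lambda)$. In particular $S$ has rank $2^n$.
\item The Zariski closure of the image of Galois on $S_{\mathfrak l}\otimes\overline E_{\mathfrak l}$ is $\GSpin_{2n+1}$ in its spin representation. The projection of this action to $\SO_{2n+1}$ is $\rho_{\mathfrak l}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $c_p\in\Spin_{2n+1}(\C)$ be the Satake parameter of $\Pi_p$. Suppose that $\Pi_f$ is isomorphic to its twist by a quadratic character $\eta\ne1$. Then $c_p$ is conjugate to $-c_p$ whenever $\eta(p)=-1$. Its trace in the spin representation vanishes, so $\rho_{\mathfrak l}(\mathrm{Frob}_p)$ has the eigenvalue $-1$. By Chebotarev's theorem this contradicts the density of the image of $\rho_{\mathfrak l}$ in the connected group $\SO_{2n+1}$.

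For cusp forms $\varphi,\varphi'$ of the given type, the integral of $\varphi(gt)\overline{\varphi'(gt)}$ over $g\in\Sp_{2n}(\Q)\bs\Sp_{2n}(\A)$ is a function of the similitude of $t$, on the compact group $\A^\times/\Q^\times(\A^\times)^2$. Its Fourier coefficients $\langle\varphi\otimes\eta,\varphi'\rangle$ vanish for $\eta\ne1$. So it is constant, which proves (1).

(2), (3) By Franke's theorem \cite{Fr}, $H^*(\lambda)$ is computed by automorphic forms. The transfer to $\GL_{2n+1}$ of a representation whose cuspidal support lies on a proper Levi subgroup is a non-trivial isobaric sum. Since $\Psi$ is cuspidal, the Jacquet--Shalika theorem shows that $\Pi_f$ occurs only in cuspidal cohomology. By (1) and Arthur's multiplicity formula, every $\Pi'_\infty$ that occurs lies in the packet of $\Pi_\infty$ and has multiplicity at most one. Hence $1\le\operatorname{rank}S\le2^n$, and (2) will follow from (3).

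By the congruence relation \cite[Thm.~VII.4.2]{FC}, for almost all $p$ the geometric Frobenius on $S_{\mathfrak l}$ is annihilated by the characteristic polynomial of $p^{w/2}c_p$ in the spin representation. Let $\mathsf Z$ be the Zariski closure of the image of Galois in $\SO_{2n+1}\times\mathbb G_m\times\GL(S_{\mathfrak l})$, where the second coordinate sends Frobenius to $p^w$. It surjects onto $\SO_{2n+1}\times\mathbb G_m$. For each $(x,t,y)\in\mathsf Z$, the element $y$ is annihilated by the spin characteristic polynomial of one of the two lifts of $(x,t)$ to $\GSpin_{2n+1}$, because this is a closed condition.

Taking $(x,t)=1$, we see that the kernel of $\mathsf Z\to\SO_{2n+1}\times\mathbb G_m$ has unipotent identity component. A Levi subgroup of $\mathsf Z^0$ therefore gives an action of $\Spin_{2n+1}$ on $S_{\mathfrak l}\otimes\overline E_{\mathfrak l}$. Letting $x$ run through a maximal torus, we see that all its weights are spin weights. By the bound on the rank, it is the spin representation. As this is irreducible, the unipotent radical of $\mathsf Z$ acts trivially. So $\mathsf Z$ acts through the normalizer of $\Spin_{2n+1}$, which is $\GSpin_{2n+1}$. It acts through all of this group, since $t$ is arbitrary. The conjugation action on $\Spin_{2n+1}$ recovers $x$, which proves the last assertion.
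\end{proof}

By duality, (2) also holds for cohomology with compact supports. So $S$ is pure of weight $w$, with Hodge types $(a(I),w-a(I))$. Poincar\'e duality gives a perfect $(-1)^w$-symmetric pairing $\psi:S\otimes S\to E(-w)$.

\subsection{Arithmetic forms}
We need two discrete series representations $D_0$ and $D_1$ of $\Sp_{2n}(\R)$. The table gives their Harish-Chandra parameters, their lowest $K_\infty$-types $\Lambda_s$, and the groups $\mathcal H^{q_s}(\kappa_s)$ to which they contribute.
\[
\begin{array}{c|c|c|c|c}
s&\text{parameter}&\Lambda_s&q_s&\kappa_s\\ \hline
0&(a_1,\dots,a_n)&k&0&k\\
1&(a_2,\dots,a_n,-a_1)&(k_2-2,\dots,k_n-2,-k_1)&n&\kappa_{\{2,\dots,n\}}
\end{array}
\]
Put $\xi_0=1$. Let $\xi_1\in\Lambda^n\p_-$ be the product of algebraic root vectors for the roots $-e_j-e_n$, $1\le j\le n$. It is a highest weight vector of weight $(-1,\dots,-1,-n-1)$. Thus $v_{\kappa_s}\otimes\xi_s$ is a highest weight vector of weight $\Lambda_s$.

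Let $f$ be a cusp form with finite part $\Pi_f$ which is a highest weight vector in the lowest $K_\infty$-type of $D_s$. The space $\mathrm{Hom}_{K_\infty}(\tau_{\kappa_s}\otimes\Lambda^{q_s}\p_-,D_s)$ is one-dimensional. So $f$ determines a harmonic cochain, which sends $v_{\kappa_s}\otimes\xi_s$ to $f$ and vanishes on the orthogonal complement of the $K_\infty$-type generated by that vector.

\begin{definition}
We call $f$ \emph{arithmetic} if the class of this cochain lies in $\mathcal H^{q_s}(\kappa_s)\otimes\Qb$. We put $Q_s=\langle f,f\rangle$ for a non-zero arithmetic $f$.
\end{definition}

The arithmetic forms constitute a model of $\Pi_f$ over $\Qb$, by Proposition~\ref{p:mult}(2) and (C1). By Schur's lemma their Petersson products lie in $\Qb\cdot Q_s$. So $Q_s$ is well defined up to $\Qb^\times$. We have $Q_0\sim\langle F,F\rangle$, so for the purposes of Theorem~\ref{thmC} this agrees with the notation of the introduction.

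\begin{lemma}\label{l:proj}
Let $c$ be a closed $q_s$-cochain of weight $\kappa_s$ on the identity component of some $X_K$. Suppose that its class is an $\FF$-linear combination of $\Qb$-rational classes. Then, for arithmetic $f$,
\[
\int_{\Sp_{2n}(\Q)\bs\Sp_{2n}(\A)}c(v_{\kappa_s}\otimes\xi_s)(g)\,\overline{f(g)}\,dg\in\FF\cdot Q_s .
\]
\end{lemma}
\begin{proof}
Extend $c$ by zero to the other components. By Schur orthogonality, the integral is an algebraic multiple of the inner product of $c$ with the cochain of $f$. By (C2), orthogonal projection onto these harmonic cochains defines an equivariant idempotent of $\mathcal H^{q_s}(\kappa_s)\otimes\C$ with image $\Pi_f$. Since $\Pi_f$ occurs only once as a subquotient, there is only one such idempotent. It is therefore fixed by $\Aut(\C/E)$. Hence the projection of $c$ is an $\FF$-linear combination of arithmetic forms.
\end{proof}

\section{The archimedean theta correspondence}\label{s:arch}

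In Sections \ref{s:arch} and \ref{s:rel} we assume $n\ge3$. For $s\in\{0,1\}$, let $V=V_+\oplus V_-$ be a quadratic space over $\Q$, with $V_+$ positive definite of dimension $2n+2-2s$ and $V_-$ negative definite of dimension $2s$. Let $\omega$ be the Weil representation of $\Sp_{2n}(\R)\times\OO(V_\R)$ on $L^2(V_\R^n)$, and let $\Phi_0$ be the Gaussian attached to this decomposition.

\subsection{The test functions}
We define a finite-dimensional space $U$ of Schwartz functions; see \cite{KV} for the facts on pluriharmonic polynomials used below.

For $s=0$, let $U$ consist of the functions $P\Phi_0$, where $P$ is a pluriharmonic polynomial on $V_\R^n$ which is a highest weight vector of weight $\lambda$ for $\GL_n$. Each of these is a highest weight vector in the lowest $K_\infty$-type of a copy of $D_0$.

For $s=1$, put $a=k_1+n-1$ and fix a non-zero isotropic vector $\zeta\in V_-\otimes\Qb$. Let $U$ consist of the functions
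\begin{equation}\label{e:Phi}
P(x_1^+,\dots,x_{n-1}^+)\,(\zeta,x_n^-)^a\,\Phi_0(x),
\end{equation}
where $P$ is a pluriharmonic highest weight vector on $V_{+,\R}^n$ of weight $(\lambda_2,\dots,\lambda_n,0)$. Such a $P$ does not involve $x_n^+$. The factors of \eqref{e:Phi} belonging to $V_+$ and to $V_-$ are highest weight vectors for $K_\infty$, of weights
\begin{equation}\label{e:wts}
\kappa_+=(k_2-1,\dots,k_n-1,n)\qquad\text{and}\qquad(-1,\dots,-1,-1-a).
\end{equation}
The sum of these weights is $\Lambda_1$.

Under $K'=\SO(2)\times\SO(2n)$ the space $U$ is irreducible, of highest weight $(a;\lambda_2,\dots,\lambda_n,0)$. This is the lowest $K'$-type of the holomorphic discrete series representation $\delta$ of $H=\SO_0(2n,2)$ with Harish-Chandra parameter $(a_1;a_2,\dots,a_n,0)$.

In both cases we call $\Phi\in U$ \emph{algebraic} if $P$ has algebraic coefficients. If moreover $\Phi\ne0$, then $\|\Phi\|^2\sim1$.

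\subsection{The local integral}

\begin{proposition}\label{p:arch}
Let $\Phi\in U$ be algebraic and non-zero. Let $v\in D_s$ be a unit highest weight vector in the lowest $K_\infty$-type. Then
\[
Z_\infty:=\int_{\Sp_{2n}(\R)}\langle\omega(g)\Phi,\Phi\rangle\,\overline{\langle gv,v\rangle}\,dg\in\FF^\times .
\]
If $s=1$, the restriction to $H$ of the Howe lift of $D_1$ is $\delta\oplus\bar\delta$.
\end{proposition}
\begin{proof}
Formal degrees of discrete series are $\sim1$. For $s=0$ the assertion therefore follows from Schur orthogonality. Let $s=1$. We first compute the analogous integral over $H$.

Recall Harish-Chandra's formula for a unitary representation of a group of Hermitian type. On a representation of the maximal compact subgroup that is annihilated by $\p_-$, the compression of a group element $h$ is the action of the middle component of $h\in P_+K_\C P_-$. For $h\in\exp\p$ this component lies in $\exp(i\mathfrak k)$, so the compression is positive definite.

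This applies to the compression $A_\delta(h)$ of $\delta(h)$ to its lowest $K'$-type, which we identify with $U$. It also applies to the compression $A_\omega(h)$ of $\omega(h)$ to $U$. Indeed, $H$ lies in the group $\UU(2n,2)$ that is dual to $K_\infty$. In the Fock model the lowering operators of this group are the sums $\sum_j\partial_{\alpha j}\partial_{\beta j}$, where $\alpha$ and $\beta$ index bases of $V_+$ and $V_-$. They annihilate \eqref{e:Phi}, because the two polynomials there involve disjoint sets of indices $j$.

Use the Cartan decomposition of $H$, with coordinates $t_1>t_2>0$, and put $u_i=e^{t_i}$. The matrices $A_\delta$ and $A_\omega$ on the split torus, and the Jacobian $J$, are rational functions of $u_1,u_2$ with algebraic coefficients. Let $v'\in\delta$ be the unit vector corresponding to $\Phi$. Schur orthogonality on $K'\times K'$ gives
\[
Z':=\int_H\langle\omega(h)\Phi,\Phi\rangle\,\overline{\langle hv',v'\rangle}\,dh
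\sim\iint_{u_1>u_2>1}\operatorname{tr}(A_\omega A_\delta)\,J\,\frac{du_1\,du_2}{u_1u_2}.
\]
The matrix coefficients of $\omega$ are $O(e^{-n(t_1+t_2)})$, and half the sum of the positive restricted roots is $nt_1+(n-1)t_2$. So $\omega|_H$ is tempered and the integral converges absolutely. The integrand is positive, so $Z'\ne0$.

By resolution of singularities, a convergent integral of a rational $2$-form over a plane semialgebraic set is a period of $H^2(Y,Y')$ for a surface $Y$ and a curve $Y'\subset Y$ over a number field \cite[\S12.2]{HMS}. The Hodge types of this motive lie in $\{0,1,2\}^2$, so it is small. Hence $Z'\in\FF^\times$.

We now pass to $\Sp_{2n}(\R)$. By Schur orthogonality, $Z'$ is the squared norm of the projection $\Phi'$ of $\Phi$ to the $\delta$-isotypic subspace, divided by the formal degree of $\delta$. (This is valid in any tempered representation, since the matrix coefficient of $v'$ lies in Harish-Chandra's Schwartz space.) So $\Phi'\neq0$.

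There are two irreducible representations of $\OO(V_\R)$ that contain $\delta$. Both restrict to $\delta\oplus\bar\delta$, and they are distinguished by the action of $\OO(2n)$ on the lowest $K'$-type. As $U$ is stable under $\OO(2n)$, the vector $\Phi'$ lies in the isotypic subspace of one of them, say $\tilde\delta$. By \cite[Thm.~6.1]{Ho}, the two members of the dual pair generate each other's commutants. So this subspace is $D\mathbin{\hat\otimes}\tilde\delta$ for an irreducible unitary representation $D$ of $\Sp_{2n}(\R)$, and it is also the full $D$-isotypic subspace.

The representation $D$ contains the $K_\infty$-type $\Lambda_1$, and it has infinitesimal character $(a_1,\dots,a_n)$ by \cite{Pr}. These two properties characterize $D_1$ among irreducible unitary representations \cite[Prop.~6.1]{VZ}. So $D=D_1$, its Howe lift is $\tilde\delta$, and $\Phi'$ is a multiple of $v\otimes v'$. Since $\dim V=2n+2$, the restriction of $\omega$ to $\Sp_{2n}(\R)$ is tempered as well. Therefore $Z_\infty$ is $\|\Phi'\|^2$ divided by the formal degree of $D_1$, and $Z_\infty\sim Z'$.
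\end{proof}

\section{The period relation}\label{s:rel}

For a Schwartz function $\Phi=\Phi_\infty\otimes\Phi_f$ on $V(\A)^n$ and a cusp form $f$, put
\[
\theta(f,\Phi)(h)=\int_{\Sp_{2n}(\Q)\bs\Sp_{2n}(\A)}\ \sum_{x\in V^n}(\omega(g,h)\Phi)(x)\,\overline{f(g)}\,dg,\qquad h\in\OO(V)(\A).
\]
We call $\Phi$ \emph{algebraic} if $\Phi_\infty\in U$ is algebraic and $\Phi_f$ has algebraic values.

\subsection{The inner product formula}
Fix an irreducible constituent $\bigotimes_p\Pi_p^\flat$ of the restriction of $\Pi_f$ to $\Sp_{2n}(\A_f)$. It is defined over $\Qb$. By Proposition~\ref{p:mult} it gives a cuspidal representation of $\Sp_{2n}(\A)$ together with either $D_0$ or $D_1$. Its local components are tempered \cite{Ar,Ca}.

Choose an odd prime $q$ such that $\Pi_q^\flat$ has a non-zero vector fixed by $\Sp_{2n}(\Z_q)$. Let $\eta$ be a quadratic Dirichlet character that is ramified at $q$ and satisfies $\eta(-1)=(-1)^{n+1}$. Since $\Psi$ is cuspidal,
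\[
\mathcal L:=L(1,\Psi\otimes\eta)
\]
is finite and non-zero. Removing finitely many Euler factors changes it by an element of $\Qb^\times$.

\begin{proposition}\label{p:rallis}
For each $s\in\{0,1\}$ there are a space $V$ as in Section~\ref{s:arch}, an arithmetic form $f$ of type $D_s$ and an algebraic $\Phi$, such that all theta lifts of $f$ to $\OO(V)$ are cuspidal and
\[
\langle\theta(f,\Phi),\theta(f,\Phi)\rangle\in\FF^\times\cdot\mathcal L\,Q_s .
\]
\end{proposition}
\begin{proof}
For each prime $p$ there are two Witt towers of even-dimensional quadratic spaces with discriminant character $\eta_p$. By the conservation relation \cite{SZ}, the dimensions in which $\Pi_p^\flat$ first occurs in them add up to $4n+4$. So $\Pi_p^\flat$ has a non-zero lift to some space $V_p$ of dimension $2n+2$. For almost all $p$ we take the unramified one.

At $q$, the two towers are interchanged by scaling by a unit $c$ with $\eta_q(c)=-1$. The representation $\Pi_q^\flat$ is isomorphic to its conjugate by an element of $\GSp_{2n}(\Z_q)$ of similitude $c$. So both first occurrences are in dimension $2n+2$. We may thus choose $V_q$ so that the product formula for Hasse invariants holds with signature $(2n+2-2s,2s)$. This gives $V$. The lifts to smaller spaces in the tower of $V$ vanish locally at $q$. Hence the lifts to $\OO(V)$ are cuspidal.

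Let $f$ and $\Phi$ be factorizable, and let $\Sigma$ be a large finite set of primes. The Rallis inner product formula \cite[Thm.~1.3]{GQT} gives
\[
\langle\theta(f,\Phi),\theta(f,\Phi)\rangle
= C\,\frac{L^\Sigma(1,\Psi\otimes\eta)}{L^\Sigma(n+1,\eta)\prod_{j=1}^n\zeta^\Sigma(2j)}\,\langle f,f\rangle\,Z_\infty\prod_{p\in\Sigma}Z_p .
\]
Here $C\sim1$ accounts for the measures, and $Z_p$ is the convergent integral of matrix coefficients defined like $Z_\infty$. The denominator is $\sim1$, by the parity of $\eta$.

Since the local lift is non-zero, $Z_p$ does not vanish identically \cite[Prop.~11.6]{GQT}. By polarization, it is non-zero for some algebraic choice of $f_p$ and $\Phi_p$. For such data $Z_p$ is algebraic. Indeed, it is the value at $z=1/2$ of a doubling zeta integral, which is both a rational function of $p^{-z}$ and a power series in $p^{-z}$ with algebraic coefficients. Now apply Proposition~\ref{p:arch}.
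\end{proof}

\subsection{Binary theta series}
Let $s=1$. Put $b=k_1-1=a-n$ and $\kappa_-=(0,\dots,0,-b)$. Note that $b\ge n$, and that
\begin{equation}\label{e:sum}
\kappa_++\kappa_-=\kappa_1 .
\end{equation}
The weight of $v_{\kappa_-}\otimes\xi_1$ is the second weight in \eqref{e:wts}.

\begin{lemma}\label{l:binary}
Let $\theta_-$ be the theta function on $\Sp_{2n}(\A)$ attached to $V_-$, to the second factor of \eqref{e:Phi}, and to a Schwartz function on $V_-(\A_f)^n$ with algebraic values. There is a closed $n$-cochain $c_-$ of weight $\kappa_-$ with $c_-(v_{\kappa_-}\otimes\xi_1)=\theta_-$, whose class is an $\FF$-linear combination of $\Qb$-rational classes.
\end{lemma}
\begin{proof}
Apply (C1) with $\lambda'=(b,0,\dots,0)$ in place of $\lambda$. The $a_i$ are then replaced by $b+n,n-1,\dots,1$. A subset $I$ contributes to $H^n(\lambda')$ only if $\ell(I)\le n$. Then either $I=\{1\}$ and $p=b+n$, or $1\notin I$ and $p=\ell(I)\le n$. The weights of $H^n(\lambda')$ are at least $b+n\ge2n$. So in each weight the only possible Hodge types are $(b+n,*)$, $(*,b+n)$ and $(n,n)$. Hence $H^n(\lambda')$ is small at every level.

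The complex conjugate of $\theta_-$ is a component of a holomorphic theta series with algebraic Fourier coefficients. Its weight is $(b+n+1,1,\dots,1)$, which is $\kappa_{\{1\}}$ for $\lambda'$. The corresponding bundle is the highest component of the tensor product of the bundle of holomorphic $n$-forms with the $b$-th symmetric power of the Hodge bundle. So the series is a holomorphic $n$-form $\beta$ with values in the local system. It is closed by Kuga's lemma \cite[II.3.1]{BW}, because the theta series generates a unitary module with the infinitesimal character of $\lambda'$. By the $q$-expansion principle, its de Rham class is algebraic up to a power of $\pi$.

It follows that the coordinates of $\beta$ in a rational Betti basis lie in $\FF$. The same then holds for $\bar\beta$, and hence for the de Rham coordinates of $\bar\beta$. The form $\bar\beta$ has type $(0,n)$. By (C2), its image in $\Gr^0_\Fil H^n_\dR(\lambda')\otimes\C=\mathcal H^n(\kappa_-)\otimes\C$ is represented by the cochain obtained by reducing its coefficients modulo $\Fil^1$. This cochain sends $v_{\kappa_-}\otimes\xi_1$ to $\theta_-$, up to a factor $\sim1$.
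\end{proof}

\begin{proposition}\label{p:values}
Let $s\in\{0,1\}$, let $f$ be arithmetic of type $D_s$, and let $\Phi$ be algebraic. Then $\theta(f,\Phi)(h)\in\FF\cdot Q_s$ for all $h\in\OO(V)(\A_f)$.
\end{proposition}
\begin{proof}
After translating $\Phi_f$ we may take $h=1$. For $s=0$ the theta kernel is a holomorphic modular form of weight $k$ with algebraic Fourier coefficients, and Lemma~\ref{l:proj} applies.

For $s=1$ the kernel is a finite sum of products $\theta_+\theta_-$. Here $\theta_-$ is as in Lemma~\ref{l:binary}, and $\theta_+=c_+(v_{\kappa_+})$ for a holomorphic modular form $c_+$ of weight $\kappa_+$ with algebraic Fourier coefficients. By \eqref{e:sum}, there is a rational embedding $\tau_{\kappa_1}\to\tau_{\kappa_+}\otimes\tau_{\kappa_-}$ which sends $v_{\kappa_1}$ to $v_{\kappa_+}\otimes v_{\kappa_-}$. Composing it with the product of $c_+$ and $c_-$, we get a closed $n$-cochain $c$ of weight $\kappa_1$ with $c(v_{\kappa_1}\otimes\xi_1)=\theta_+\theta_-$. Its class is the cup product of the classes of $c_+$ and $c_-$. So Lemma~\ref{l:proj} applies to $c$.
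\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
Take $V$, $f$ and $\Phi$ as in Proposition~\ref{p:rallis}. Let $\varphi$ be the $U^\vee$-valued automorphic form
\[
\Phi'_\infty\longmapsto Q_s^{-1}\,\theta(f,\Phi'_\infty\otimes\Phi_f),\qquad\Phi'_\infty\in U .
\]
By Proposition~\ref{p:values}, its values on $\OO(V)(\A_f)$ have coordinates in $\FF$. By Proposition~\ref{p:rallis} and Schur orthogonality,
\begin{equation}\label{e:norm}
\langle\varphi,\varphi\rangle\in\FF^\times\cdot\mathcal L/Q_s .
\end{equation}
For $s=0$, the left side is a finite rational combination of squared norms of these values. Hence $\mathcal L\in\FF^\times\cdot Q_0$. It remains to show that $\langle\varphi,\varphi\rangle\in\PP$ for $s=1$.

The lifts of $f$ are cuspidal. So at the real place they generate a unitary, and hence semisimple, module, which by Howe duality is a multiple of the Howe lift of $D_1$. By Proposition~\ref{p:arch}, $\varphi$ is a holomorphic cusp form. It lives on a finite union of arithmetic quotients $Y$ of the symmetric domain of $H$. Passing to finite covers, we may assume that each $Y$ is a component of a Shimura variety for $\GSpin(V)$.

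Let $\mathcal V$ be the variation of Hodge structure on $Y$ of highest weight $(\lambda_1,\dots,\lambda_n,0)$. Since $a=\lambda_1+2n$, the form $\varphi$ is a holomorphic $2n$-form with values in the smallest step of the Hodge filtration of $\mathcal V$. The variation $\mathcal V$ is cut out by Hodge classes from a Tate twist of the cohomology of a power of the Kuga--Satake abelian scheme. By \cite{De2}, its de Rham bundle is therefore defined over $\Qb$. So the space of cusp forms of this weight has a $\Qb$-basis $\varphi_1,\dots,\varphi_r$, and each $\varphi_j$ defines a $\Qb$-rational class in $H^{2n}_{\dR,c}(Y,\mathcal V)$.

The elements of $\OO(V)(\A_f)$ give special points of $Y$. These are algebraic, and they are dense by real approximation. The values of $\varphi$ considered above are its coordinates at these points in an algebraic Betti basis of the fibre. (The cotangent space is identified with a tensor construction in $V$ by the Kodaira--Spencer map.) Such a basis differs from an algebraic de Rham basis by periods of an abelian variety over $\Qb$, and these lie in $\FF$. So $\varphi$ has de Rham coordinates in $\FF$ at a dense set of algebraic points. By linear algebra, $\varphi=\sum c_j\varphi_j$ with $c_j\in\FF$.

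Finally, up to a factor $\sim1$, the number $\langle\varphi_i,\varphi_j\rangle$ is the cup product of the class of $\varphi_i$ with the complex conjugate of the class of $\varphi_j$. This is a polynomial with algebraic coefficients in the Betti coordinates of the two classes. Those coordinates are periods of the compactly supported cohomology of a power of the Kuga--Satake scheme. Hence $\langle\varphi,\varphi\rangle\in\PP$, and \eqref{e:norm} gives $Q_0/Q_1\in\PP$. \qed

\section{The structure theorem}\label{s:struct}

In this section we put $S_\C=S_\dR\otimes_E\C$. We transport $G_F$, the involution $F_\infty$ and the Hodge decomposition to $S_\C$ by means of $\Omega$. Let $\mu$ be the cocharacter which acts on $S^{p,q}$ by $z^p$. Let $\GG$ be the identity component of the subgroup of $G_F(\C)$ that preserves $\psi$.

Identify $\overline E_{\mathfrak l}$ with $\C$ over $E$. The Hodge--Tate cocharacter and $\mu$ have the same weights in every representation of $G_F$, so they are conjugate. By Proposition~\ref{p:mult}(3), we obtain a subgroup $\GSpin_{2n+1}\subset G_F(\C)$ through which $\mu$ factors, with projection $(a_1,\dots,a_n)$ to $\SO_{2n+1}$. In particular $\Spin_{2n+1}\subset\GG$. Our main task is to prove equality. This is clear for $n\le2$, so we assume $n\ge3$ until Section~\ref{s:end}.

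\subsection{Groups containing the spin group}

\begin{lemma}\label{l:over}
The group $\GG$ is one of the following: $\Spin_{2n+1}$; the full special orthogonal or symplectic group of $\psi$; or, for odd $n\ge5$, the image of $\Spin_{2n+2}$ in a half-spin representation. In particular $\Lie\GG$ is simple.
\end{lemma}
\begin{proof}
Identify $\End(S_\C)$ with the even Clifford algebra of $W=\C^{2n+1}$. The Lie algebra of $\psi$ is the sum of the pairwise non-isomorphic irreducible modules $\Lambda^rW$ with $r\equiv2\pmod4$. So $\Lie\GG$ is a sum of some of these, including $\Lambda^2W$.

Let $e_A$ denote the monomials in an orthonormal basis. For even sets $A$ and $B$ with $|A\cap B|$ odd, we have $[e_A,e_B]=2e_Ae_B$. Suppose that $\Lambda^rW$ occurs with $6\le r\le2n-2$. Taking $|A|=|B|=r$ and $|A\cap B|=r-3$ shows that $\Lambda^6W$ occurs. Taking $|B|=6$ and $|A\cap B|=1$ then shows by induction that all the summands occur. The only other possibility beyond $\Lambda^2W$ is $\Lambda^2W\oplus\Lambda^{2n}W=\mathfrak{so}_{2n+2}$ with $n$ odd. For $n=3$ this is the full Lie algebra of $\psi$.
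\end{proof}

\subsection{A regular function on $\GG$}
Define a symmetric bilinear form on $S_\C$ by
\begin{equation}\label{e:B}
B(x,y)=\psi(x,F_\infty y)=(2\pi i)^{-w}\,\psi_B(\Omega x,F_\infty\Omega y),
\end{equation}
where $\psi_B$ is the $E$-valued Betti pairing. The Hodge decomposition is orthogonal for $B$.

Let $x_0$ be a generator of $\Fil^wS_\dR$. Put $p=w-a_1$. Let $x\in\Fil^pS_\dR$ lift a generator of the line in $\Gr^p_\Fil S_\dR$ that belongs to $\mathcal H^n(\kappa_1)$. Let $x_1\in S^{p,w-p}$ be its orthogonal projection. This is the class of a harmonic form of type $D_1$.

On $S_\dR\otimes_E\R$ the involution $F_\infty$ agrees with complex conjugation of differential forms, and this real structure contains $x_0$ and $x_1$. The Hodge--Riemann relations therefore give
\begin{equation}\label{e:HR}
B(x_0,x_0)\sim Q_0,\qquad B(x_1,x_1)\sim Q_1 .
\end{equation}
Since $D_1$ is not self-dual, we also have $\psi(x_1,x_1)=0$.

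For $g\in\GG$, let $\Delta(g)$ be the Gram determinant of $B(g\,\cdot,g\,\cdot)$ on a fixed $E$-basis of $\Fil^{p+1}S_\dR$. Let $\Delta'(g)$ be the Gram determinant after adjoining $x$ to this basis. Put
\[
R_0(g)=B(gx_0,gx_0),\qquad R_1(g)=\Delta'(g)/\Delta(g),\qquad R=R_0/R_1 .
\]
If $g$ preserves the Hodge decomposition, then $R_1(g)=B(gx_1,gx_1)$. In particular $R(1)\sim Q_0/Q_1$.

\begin{proposition}\label{p:reg}
Assume {\rm(P)}. Then the rational function $R$ is regular on $\GG$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thmC} and \eqref{e:HR}, there is a relation
\begin{equation}\label{e:rel}
z\,R_0(1)\,\Delta(1)=y\,\Delta'(1).
\end{equation}
Here $z\ne0$ is a polynomial over $\Qb$ in the periods of a finite direct sum $A$ of small motives, and $y$ is a polynomial over $\Qb$ in the periods of a motive $Y$. We may assume that $A$ contains $\Q(1)$.

Let $\mathsf H$ be the identity component of the kernel of $G_\dR(S\oplus A\oplus Y)\to G_\dR(A)$, taken over $\C$. Its image in $\GL(S_\C)$ is connected, is normal in $G_F(\C)$, and preserves $\psi$. By Lemma~\ref{l:over}, the image is either trivial or $\GG$.

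Suppose that it is trivial. Then the surjection from the Lie algebra of $G_\dR(S\oplus A\oplus Y)$ onto $\Lie\GG$ factors through $\Lie G_\dR(A)$. Let $A_1,\dots,A_r$ be the weight-graded pieces of the small summands of $A$, and let $\mathfrak i_j$ be the kernel of the action of $\Lie G_\dR(A)$ on $A_j$. The intersection of these ideals is nilpotent and contains $[\mathfrak i_1,[\mathfrak i_2,\dots]]$. So they cannot all surject onto the simple algebra $\Lie\GG$. Hence $\Lie\GG$ is a $\mu$-equivariant subquotient of some $\End(A_j)$.

By Hodge symmetry, the at most three weights of $\mu$ on $A_j$ are in arithmetic progression. So $\mu$ has at most five distinct weights on $\End(A_j)$. But on $\mathfrak{so}_{2n+1}\subset\Lie\GG$ it has the $2n+1\ge7$ weights $0,\pm a_i$. This is a contradiction, so $\mathsf H$ surjects onto $\GG$.

By \eqref{e:B}, the relation \eqref{e:rel} is a polynomial relation among periods. By Lemma~\ref{l:P}, it persists when $\Omega$ is replaced by $\Omega h$ with $h\in\mathsf H$. This substitution does not change $z$ or $2\pi i$. So $R(h)=y(h)/z$ is regular on $\mathsf H$, and hence $R$ is regular on $\GG$.
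\end{proof}

\subsection{A dominant weight}
Let $\mathsf P\subset\GG$ be the stabilizer of the Hodge filtration. Choose a maximal torus $\mathsf T$ that commutes with $\mu$, and a Borel subgroup between $\mathsf T$ and $\mathsf P$. Then $\mu$ is dominant, and $x_0$ is a highest weight vector. Let $\varepsilon$ be its weight.

\begin{lemma}\label{l:dom}
Assume {\rm(P)}. There are weights $\nu_1,\nu_2$ of $\mathsf T$ on $S^{p,w-p}$ such that $\nu=2\varepsilon-\nu_1-\nu_2$ is dominant. If $2a_1=w$, then $\nu_1=\nu_2$.
\end{lemma}
\begin{proof}
The open set on which $R_0\Delta\ne0$ contains $1$ and is stable under right multiplication by $\mathsf P$. On this set $R$ and $R_1$ are regular and their product is invertible. So $R$ is invertible there.

An invertible regular function on a connected algebraic group is a constant times a character. Thus $R(gu)=R(g)\nu(u)$ for $u\in\mathsf P$, where the character $\nu$ is independent of $g$ by connectedness. By Proposition~\ref{p:reg}, $R$ is then a highest weight vector in the right regular representation $\C[\GG]$. Hence $\nu$ is dominant.

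For $t\in\mathsf T$ we have
\[
B(tx_1,tx_1)=R_1(t)=(2\varepsilon-\nu)(t)\,R_1(1).
\]
Expanding $x_1$ in weight vectors shows that $2\varepsilon-\nu=\nu_1+\nu_2$ for two weights that occur in $x_1$.

Suppose that $2a_1=w$. The only subsets $I$ with $a(I)=w/2$ are then $\{1\}$ and its complement. So $S^{p,p}$ is a plane on which $\psi$ is symmetric and non-degenerate. The connected group $\mathsf T$ preserves its two isotropic lines. Since $x_1$ is isotropic, it is a weight vector.
\end{proof}

\begin{proposition}\label{p:spin}
Assume {\rm(P)}. Then $\GG=\Spin_{2n+1}$.
\end{proposition}
\begin{proof}
We rule out the other groups in Lemma~\ref{l:over}.

Let $\GG$ be the full group of $\psi$. Its weights on $S_\C$ are $\pm\varepsilon_1,\dots,\pm\varepsilon_r$, where $r=2^{n-1}\ge4$ and $\varepsilon=\varepsilon_1$. The weights $\varepsilon_1,\varepsilon_2,-\varepsilon_2,-\varepsilon_1$ have Hodge indices $w,\,w-a_n,\,a_n,\,0$. Since $n\ge3$, we have $a_n<p<w-a_n$. So $\nu_1$ and $\nu_2$ are among the $\pm\varepsilon_i$ with $i\ge3$. The second coordinate of $\nu$ is then zero, and dominance forces $\nu_1+\nu_2=0$. This implies $2p=w$, that is, $2a_1=w$. By Lemma~\ref{l:dom} we get $\nu_1=\nu_2=0$, which is not a weight.

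Let $\GG$ be the image of $\Spin_{2n+2}$. In the usual coordinates, $\mu$ projects to $(a_1,\dots,a_n,0)$; put $a_{n+1}=0$. The weights on $S_\C$ are the $\varepsilon-\sum_{i\in I}e_i$, where $I\subset\{1,\dots,n+1\}$ has even size. So
\[
\nu=\sum_{i\in I_1}e_i+\sum_{i\in I_2}e_i,\qquad a(I_1)=a(I_2)=a_1 .
\]
As $\nu$ is dominant and non-zero, one of the two sets contains $1$. Say it is $I_1$; then $I_1=\{1,n+1\}$. The last coordinate of $\nu$ is now positive, so all coordinates are. Hence $I_2\supset\{2,\dots,n\}$. It follows that $1\notin I_2$ and $2a_1=w$. By Lemma~\ref{l:dom} we get $I_1=I_2$, a contradiction.
\end{proof}

\begin{remark}
For $\GG=\Spin_{2n+1}$ there is no obstruction, since $\varepsilon-e_1$ is a weight and $2e_1$ is dominant. Here $e_1$ is the highest weight of the standard representation. This is how the rank $2n+1$ motive makes itself felt in Theorem~\ref{thmC}.
\end{remark}

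\subsection{Proof of Theorem \ref{thmA}}\label{s:end}
The group $G_F(\C)$ contains $\GSpin_{2n+1}$. It also normalizes $\GG=\Spin_{2n+1}$, whose normalizer in $\GL(S_\C)$ is $\GSpin_{2n+1}$. This proves (1). The assertion about the Galois image now follows from Proposition~\ref{p:mult}(3).

Let $\mathsf M\subset G_F$ be the image of the Mumford--Tate group. It is a connected reductive group over $E$, and it contains the scalars because $w\ne0$. Since $\mu$ is regular, the Hodge filtration on $S_B\otimes_E\C$ is a point of the full flag variety of $G_F$. By Lemma~\ref{l:P}, this point lies in no proper closed subvariety defined over $\Qb$. Its $\mathsf M$-orbit is the variety of filtrations given by a conjugacy class of cocharacters of $\mathsf M$. This orbit is closed and defined over $\Qb$, so it is the whole flag variety.

Comparing dimensions, we see that a maximal unipotent subgroup of $\mathsf M$ is maximal unipotent in $G_F$. A reductive subgroup with this property contains the derived group. Hence $\mathsf M=G_F$. The last sentence of the theorem follows by taking invariants. \qed

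\section{The standard motive and Deligne's conjecture}

We continue to assume (P). The adjoint group of $G_F$ is of type $B_n$. So it is the special orthogonal group of a quadratic space $M_B$ of dimension $2n+1$ over $E$. Let $M$ be the motive with coefficients in $E$ that corresponds to this representation of $G_F$. It is self-dual with trivial determinant. Its $\mathfrak l$-adic realization is $\rho_{\mathfrak l}$ by Proposition~\ref{p:mult}(3), and its Hodge types are determined by $\mu$. This proves Theorem~\ref{thmB}(1).

\subsection{Deligne's periods}
The involution $F_\infty$ interchanges $M^{a_i,-a_i}$ and $M^{-a_i,a_i}$, and has determinant $1$. So it acts on $M^{0,0}$ by $\epsilon=(-1)^n$. The eigenspaces $M_B^{\epsilon}$ and $M_B^{-\epsilon}$ have dimensions $n+1$ and $n$. In what follows we use all embeddings of $E$ at once, so that the form $B$ of \eqref{e:B} takes values in $E\otimes\C$.

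\begin{lemma}\label{l:c}
In $(E\otimes\C)^\times/E^\times$ we have $c^+(M)=c^-(M)=B(x_0,x_0)$.
\end{lemma}
\begin{proof}
The representation $\End(S_B)$ of $G_F$ is the sum of the absolutely irreducible, pairwise non-isomorphic representations $\Lambda^jM_B$ with $0\le j\le n$. So there is an embedding of motives $\iota:\Lambda^nM\to\End(S)$.

An element of $\GSpin_{2n+1}$ that lifts an involution is a multiple of the Clifford product of an orthogonal basis of its $(-1)$-eigenspace. We apply this to $F_\infty\in G_F(E)$, using $\Lambda^{n+1}M_B\cong\Lambda^nM_B$ if $n$ is odd. It shows that
\[
F_\infty=\iota(\gamma_1\wedge\dots\wedge\gamma_n)
\]
for a suitable $E$-basis $\gamma_1,\dots,\gamma_n$ of $M_B^{-\epsilon}$.

Consider the $E$-valued linear form $u\mapsto\psi(x_0,\iota(u)x_0)$ on $\Lambda^nM_\dR$. It vanishes on $\Fil^{1-w}$, because $\psi(\Fil^w,\Fil^1)=0$. So it factors through the line
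\[
\Lambda^nM_\dR/\Fil^{1-w}=\det(M_\dR/\Fil^0).
\]
Its value on $\gamma_1\wedge\dots\wedge\gamma_n$ is the unit $B(x_0,x_0)$. Hence $B(x_0,x_0)$ is the determinant, in $E$-rational bases, of the map $M_B^{-\epsilon}\otimes\C\to(M_\dR/\Fil^0)\otimes\C$. This is the definition of $c^{-\epsilon}(M)$. Finally, $c^{\epsilon}(M)=c^{-\epsilon}(M)$ by \cite[Prop.~5.1]{De}, since $M$ is self-dual with trivial determinant.
\end{proof}

\begin{lemma}\label{l:pet}
In $(E\otimes\C)^\times/E^\times$ we have $B(x_0,x_0)=(\pi^{|k|}\langle{}^\sigma\!F,{}^\sigma\!F\rangle)_\sigma$.
\end{lemma}
\begin{proof}
Write $Z=X+iY$ for a point of the Siegel upper half space. Let $z_1,\dots,z_n$ be the coordinates on the abelian variety $\C^n/(\Z^n+Z\Z^n)$. By the $q$-expansion principle, $F$ defines an $E$-rational de Rham class when it is regarded as a $d$-form by means of the differentials $2\pi i\,dZ_{jl}$ on the base and $2\pi i\,dz_j$ on the fibres. We may take this class for $x_0$, since the bilinear form on $\Pi_f$ is defined over $E$. Its component at $\sigma$ is given by ${}^\sigma\!F$, and $F_\infty$ acts on it by complex conjugation.

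The de Rham polarization pairs $2\pi i\,dz_j$ with the conjugate of $2\pi i\,dz_l$ to $\pm4\pi Y_{jl}$. The de Rham trace map is $(2\pi i)^{-d}\int$, and
\[
(2\pi i)^{-1}\,(2\pi i\,dZ_{jl})\wedge\overline{(2\pi i\,dZ_{jl})}=-4\pi\,dX_{jl}\wedge dY_{jl}.
\]
Hence the component of $B(x_0,x_0)$ at $\sigma$ is a rational multiple, independent of $\sigma$, of
\[
\pi^{|\lambda|+d}\int\langle\tau_k(Y)\,{}^\sigma\!F(Z),{}^\sigma\!F(Z)\rangle\,\frac{dX\,dY}{(\det Y)^{n+1}},
\]
where the integral is over a fundamental domain. By Siegel's formula, the volume of this domain lies in $\Q^\times\pi^d$. Since $|\lambda|+2d=|k|$, the lemma follows.
\end{proof}

These two lemmas prove Theorem~\ref{thmB}(2).

\subsection{Critical values}
We now prove Theorem~\ref{thmB}(3). By local-global compatibility, the component of $L(s,M\otimes\chi)$ at an embedding $\sigma$ is $L(s,{}^\sigma\Psi\otimes{}^\sigma\!\chi)$. Let $m$ be critical. Put $r=n+1$ if $m\ge1$, and $r=n$ if $m\le0$. This is the dimension of the $(+1)$-eigenspace of $F_\infty$ on $(M\otimes\chi)(m)$. The formulas for Tate and Dirichlet twists \cite[\S\S5--6]{De} and Theorem~\ref{thmB}(2) give
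\begin{equation}\label{e:cplus}
c^+\big((M\otimes\chi)(m)\big)=\Big((2\pi i)^{rm+|k|}\,G({}^\sigma\!\chi)^r\,\langle{}^\sigma\!F,{}^\sigma\!F\rangle\Big)_\sigma .
\end{equation}
Here we have used that $|k|$ is even.

Let $m\le-1$, and let $\Sigma$ be a finite set of primes containing the ramified ones. The reciprocity law of Horinaga and Kakuhama \cite[Thm.~1.1]{HK} states that the quantity
\[
\frac{L^\Sigma(m,\Psi\otimes\chi)}{(2\pi i)^{nm+|k|}\,G(\chi)^n\,\langle F,F\rangle}
\]
is carried by each $\sigma\in\Aut(\C)$ to the same quantity for ${}^\sigma\!F$ and ${}^\sigma\!\chi$. (It is stated for forms that generate an irreducible representation of $\Sp_{2n}(\A)$. One applies it to the orthogonal components of $F$ in such representations and adds their norms.) The Euler factors at $\Sigma$ are finite and non-zero at $m$, since $\Psi$ is tempered, and they are $\Aut(\C)$-equivariant. By \eqref{e:cplus}, this is Deligne's conjecture at $m$.

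The case $m\ge2$ follows from the compatibility of the conjecture with the functional equation \cite[Thm.~5.6]{De}. That theorem applies because $\det(M\otimes\chi)$ is a Dirichlet motive. \qed

\begin{remark}\label{r:01}
Formula \eqref{e:cplus} holds at every critical point. So, under (P), Deligne's conjecture also holds at $m=0$ and $m=1$ whenever the corresponding reciprocity law is known. By \cite[Thm.~1.2]{HK}, this includes every quadratic $\chi$ that is ramified at a prime where $\Pi$ is unramified.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar} J.~Arthur, \emph{The endoscopic classification of representations}, AMS Colloq. Publ. 61, 2013.

\bibitem{BHR} D.~Blasius, M.~Harris and D.~Ramakrishnan, Coherent cohomology, limits of discrete series, and Galois conjugation, \emph{Duke Math. J.} 73 (1994).

\bibitem{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., AMS, 2000.

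\bibitem{Ca} A.~Caraiani, Local-global compatibility and the action of monodromy on nearby cycles, \emph{Duke Math. J.} 161 (2012).

\bibitem{DN} F.~D\'eglise and W.~Nizio\l, On $p$-adic absolute Hodge cohomology and syntomic coefficients, I, \emph{Comment. Math. Helv.} 93 (2018).

\bibitem{De} P.~Deligne, Valeurs de fonctions $L$ et p\'eriodes d'int\'egrales, \emph{Proc. Sympos. Pure Math.} 33, part 2, 1979.

\bibitem{De2} P.~Deligne, Hodge cycles on abelian varieties, in Lecture Notes in Math. 900, Springer, 1982.

\bibitem{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem{Fr} J.~Franke, Harmonic analysis in weighted $L_2$-spaces, \emph{Ann. Sci. \'Ecole Norm. Sup.} 31 (1998).

\bibitem{GQT} W.~T.~Gan, Y.~Qiu and S.~Takeda, The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula, \emph{Invent. Math.} 198 (2014).

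\bibitem{GHL} H.~Grobner, M.~Harris and J.~Lin, Deligne's conjecture for automorphic motives over CM-fields, arXiv:1802.02958.

\bibitem{Ha1} M.~Harris, Automorphic forms of $\bar\partial$-cohomology type as coherent cohomology classes, \emph{J. Differential Geom.} 32 (1990).

\bibitem{Ha2} M.~Harris, Cohomological automorphic forms on unitary groups, II: period relations and values of $L$-functions, in \emph{Harmonic analysis, group representations, automorphic forms and invariant theory}, World Scientific, 2007.

\bibitem{HaKu} M.~Harris and S.~Kudla, Arithmetic automorphic forms for the nonholomorphic discrete series of $\GSp(2)$, \emph{Duke Math. J.} 66 (1992).

\bibitem{HZ} M.~Harris and S.~Zucker, Boundary cohomology of Shimura varieties, III, \emph{M\'em. Soc. Math. France} 85 (2001).

\bibitem{HK} S.~Horinaga and H.~Kakuhama, Arithmeticity of critical $L$-values for Hilbert--Siegel modular forms in the left half plane and $s=1$, arXiv:2610.23037.

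\bibitem{HPSS} S.~Horinaga, A.~Pitale, A.~Saha and R.~Schmidt, The special values of the standard $L$-functions for $\GSp_{2n}\times\GL_1$, \emph{Trans. Amer. Math. Soc.} 375 (2022).

\bibitem{Ho} R.~Howe, Transcending classical invariant theory, \emph{J. Amer. Math. Soc.} 2 (1989).

\bibitem{HMS} A.~Huber and S.~M\"uller-Stach, \emph{Periods and Nori motives}, Springer, 2017.

\bibitem{IP} A.~Ichino and K.~Prasanna, Hodge classes and the Jacquet--Langlands correspondence, \emph{Forum Math. Pi} 11 (2023).

\bibitem{KV} M.~Kashiwara and M.~Vergne, On the Segal--Shale--Weil representations and harmonic polynomials, \emph{Invent. Math.} 44 (1978).

\bibitem{KS} A.~Kret and S.~W.~Shin, Galois representations for general symplectic groups, \emph{J. Eur. Math. Soc.} 25 (2023).

\bibitem{La} R.~P.~Langlands, Automorphic representations, Shimura varieties, and motives. Ein M\"archen, \emph{Proc. Sympos. Pure Math.} 33, part 2, 1979.

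\bibitem{Li} J.-S.~Li, Theta lifting for unitary representations with non-zero cohomology, \emph{Duke Math. J.} 61 (1990).

\bibitem{Ne} J.~Nekov\'a\v r, Eichler--Shimura relations and semisimplicity of \'etale cohomology of quaternionic Shimura varieties, \emph{Ann. Sci. \'Ecole Norm. Sup.} 51 (2018).

\bibitem{OAI} OpenAI, Monodromy and algebraic relations among periods, preprint, December 2026.

\bibitem{PSS} A.~Pitale, A.~Saha and R.~Schmidt, Lowest weight modules of $\Sp_4(\R)$ and nearly holomorphic Siegel modular forms, \emph{Kyoto J. Math.} 61 (2021).

\bibitem{PSS2} A.~Pitale, A.~Saha and R.~Schmidt, On the standard $L$-function for $\GSp_{2n}\times\GL_1$ and algebraicity of symmetric fourth $L$-values for $\GL_2$, arXiv:1803.06227.

\bibitem{Pr} T.~Przebinda, The duality correspondence of infinitesimal characters, \emph{Colloq. Math.} 70 (1996).

\bibitem{Sh} G.~Shimura, \emph{Arithmeticity in the theory of automorphic forms}, AMS, 2000.

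\bibitem{SZ} B.~Sun and C.-B.~Zhu, Conservation relations for local theta correspondence, \emph{J. Amer. Math. Soc.} 28 (2015).

\bibitem{VZ} D.~Vogan and G.~Zuckerman, Unitary representations with non-zero cohomology, \emph{Compositio Math.} 53 (1984).

\bibitem{Xi} L.~Xiang, Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values, arXiv:2612.21001.

\bibitem{Yo} H.~Yoshida, Motives and Siegel modular forms, \emph{Amer. J. Math.} 123 (2001).

\end{thebibliography}

\end{document}
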